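# When is a vertical connection a connection? Removing the exactness axiom in tangent categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lucyshyn-Wright proved that a connection on a differential bundle is the same as a vertical connection $K$ satisfying an exactness axiom. We prove that this axiom follows from the equations for $K$ whenever the bundle has negatives and its total space has a simple filling property. The property holds for manifolds, schemes, operadic affine schemes, microlinear spaces of synthetic differential geometry, and elastic diffeological spaces. In these settings a connection is one morphism subject to three equations. For a tangent bundle with negatives, the filling property is necessary as well as sufficient. We also construct a finitely complete tangent category with negatives in which a flat, torsion-free vertical connection fails the exactness axiom. So the axiom cannot be removed unconditionally.

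## 1. Introduction

Composition is written from right to left. Let $\mathsf E=(E,q,\sigma,\zeta,\lambda)$ be a differential bundle [4] over $M$ in a tangent category $(\mathbb X,T,p,0,+,\ell,c)$ [2]. A **vertical connection** on $\mathsf E$ is a morphism $K:TE\to E$ such that

$$
\text{(K1)}\ \ K\lambda=1_E,\qquad \text{(K2)}\ \ T(K)\,\ell_E=\lambda K,\qquad \text{(K3)}\ \ T(K)\,c_E\,T(\lambda)=\lambda K .
$$

The usual fourth equation, $qK=qp_E$, follows from these (Lemma 2.1). We call $K$ **effective** if $(p_E,T(q),K)$ presents $TE$ as the fibre product $E\times_M TM\times_M E$. This is the exactness axiom.

A **connection**, in the sense of Cockett and Cruttwell [3], is a vertical connection $K$ together with a compatible horizontal connection $H:E\times_M TM\to TE$. The definition presupposes the **Basic Condition**: all finite fibre products over $M$ of copies of $E$ and $TM$ exist and are *tangential*, meaning preserved by every $T^k$.

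### 1.1. Previous results

* Cockett and Cruttwell [3, Prop. 5.13] proved that a vertical connection extends to a connection if $\mathbb X$ has negatives and $\mathsf E$ already carries some horizontal connection.
* Lucyshyn-Wright [10, Thm. 8.2] proved that, under the Basic Condition, $(K,H)\mapsto K$ is a bijection from connections to *effective* vertical connections. Equivalently, $K$ induces a suitable decomposition of $TE$ as a biproduct $E\oplus_M TM\oplus_M E$. This is the theorem we improve.
* Cruttwell and Lanfranchi [5, §3.5] extended that theorem to Ehresmann connections, with an analogous "fullness" axiom. They also proved that, with negatives, a vertical connection on a *submersion* determines a horizontal one. Their definition of submersion requires $TE\to E\times_MTM$ to be a regular epimorphism.

Effectivity is likewise kept as a separate condition in work on connections in algebraic geometry [6] and in diffeology [12].

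Each of the three results above assumes, in some form, that tangent vectors of $M$ can be lifted to $E$. We construct such lifts from $K$ itself.

### 1.2. New results

Regard $T^nN$ as having infinitesimal variables $\epsilon_1,\dots,\epsilon_n$, with $\epsilon_1$ belonging to the innermost $T$. Every tangent category has natural transformations

$$
\rho_N=p_N\,p_{TN}:T^2N\to N,\qquad 
\theta_N=T^2(+_N)\,\big\langle\, 0_{T^2N}\,\ell_N,\ T(0_{TN})\,\ell_N\big\rangle:TN\to T^3N .
$$

Here $\theta$ is the substitution $\epsilon\mapsto\epsilon_1\epsilon_2+\epsilon_1\epsilon_3$.

**Definition.** An object $N$ is **fillable** if there is a morphism $\omega:TN\to T^4N$, called a *filler*, such that

$$
\text{(F1)}\ \ p_{T^3N}\,\omega=\theta_N,\qquad\qquad \text{(F2)}\ \ T^2(\rho_N)\,\omega=\ell_N .
$$

Fillers need not be natural or unique, and the definition involves no bundle or connection.

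We say that $\mathsf E$ *has negatives* if $(E,q,\sigma,\zeta)$ is a group in $\mathbb X/M$. This is automatic if $\mathbb X$ has negatives [11, §2.2].

**Theorem A.** *Let $K$ be a vertical connection on a differential bundle $\mathsf E$ with negatives, in any tangent category.*

1. *If $E$ is fillable, then $K$ is effective.*
2. *More precisely, $E$ is fillable if and only if $M$ is fillable and $K$ is effective.*
3. *If $\mathsf E$ is the tangent bundle of $M$, then $K$ is effective if and only if $M$ is fillable.*

**Theorem B.** *In each of the following tangent categories every object is fillable, and every vertical connection on every differential bundle is effective:*

1. *smooth manifolds;*
2. *schemes, or affine schemes, over a base;*
3. *algebras over an operad of modules over a commutative ring, and the opposite category* [7];
4. *the microlinear objects of any model of synthetic differential geometry;*
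5. *elastic diffeological spaces* [1];
6. *any Cartesian differential category with negatives.*

Effectivity is classical for manifolds. For schemes it can also be extracted from the exactness of the sequence of principal parts. I know of no earlier general result of this kind, and none for microlinear spaces, elastic spaces, or opposites of operadic algebras.

The next theorem needs neither negatives nor fillers.

**Theorem C.** *Let $\mathsf E$ be a differential bundle in any tangent category. Suppose $R:TE\to E$ satisfies $R\lambda=1$ and $qR=qp_E$.*

1. *Every finite fibre product over $M$ of copies of $E$ and $TM$ that exists is tangential. If idempotents split in $\mathbb X$, they all exist, so the Basic Condition holds.*
2. *$R$ canonically determines a vertical connection, which equals $R$ if $R$ is already one.*

Theorems A(1) and C, combined with [10, Thm. 8.2], give the improved form of that theorem.

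**Corollary.** *Let $\mathsf E$ be a differential bundle with negatives and fillable total space. Assume either the Basic Condition or that idempotents split. Then a connection on $\mathsf E$ is equivalently given by a morphism $K:TE\to E$ satisfying* (K1)–(K3), *with no exactness axiom. A connection exists if and only if $\lambda$ has a retraction over $M$.*

The Corollary applies to all differential bundles in the categories (1)–(5) of Theorem B. In (1) the Basic Condition holds because differential bundles are vector bundles [11]. In (2)–(5) idempotents split.

Neither hypothesis of Theorem A(1) can be omitted.

**Theorem D.**

1. *There is a tangent category with negatives, having finite limits preserved by $T$, in which every tangent bundle carries a flat, torsion-free vertical connection, but some tangent bundle carries no horizontal connection and no effective vertical connection.*
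2. *There is a tangent category without negatives in which every object is fillable and some vertical connection is not effective.*

Part (1) shows that the extra hypotheses in [3, Prop. 5.13] and [10, Thm. 8.2] are necessary in general, even with negatives.

## 2. Preliminaries

An *element* $x\in N$ means a morphism $S\to N$, where $S$ is an arbitrary object, fixed during each argument. We use naturality and the following standard identities without further comment:

$$
c^2=1,\quad c\,\ell=\ell,\quad T(p)\,c=p_T,\quad c\,0_T=T(0),\quad T(p)\,\ell=p_T\,\ell=0\,p,\quad \ell\,0=T(0)\,0,
$$

$$
p_E\lambda=\zeta q,\qquad T(q)\lambda=0_Mq,\qquad \lambda\zeta=0_E\zeta,\qquad \ell_E\lambda=T(\lambda)\lambda .
$$

The object $TE$ has two differential bundle structures:

* over $E$, with addition $+$, zero $0_E$ and lift $\Lambda_1=\ell_E$;
* over $TM$, with addition $\boxplus=T(\sigma)$, zero $T(\zeta)$ and lift $\Lambda_2=c_ET(\lambda)$.

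**Universality of the lift.** For $a,b\in E$ over $x\in M$, put $\mu(a,b)=\lambda a\boxplus 0_Eb$. Then

$$
p_E\,\mu(a,b)=b,\qquad \mu(a,\zeta x)=\lambda a,\qquad \mu(\zeta x,b)=0_Eb .
$$

The universality axiom says that $\mu$ is a tangential pullback of $0_M$ along $T(q)$. So $\mu$ and $T(\mu)$ are monic, and every $\xi\in TE$ with $T(q)\xi=0_Mx$ equals $\mu(a,b)$ for unique $a,b$ over $x$.

For the tangent bundle of $N$ we write this map as

$$\nu_N(\alpha,\beta)=T(+_N)\langle\ell_N\alpha,\,0_{TN}\beta\rangle.$$

It is natural in $N$.

**Substitutions.** Put $W_n=\mathbb N[\epsilon_1,\dots,\epsilon_n]/(\epsilon_i\epsilon_j:\text{all }i,j)$ and $W=W_1$. Let $\mathsf{Weil}_1$ be the category of finite tensor products of the $W_n$ and their homomorphisms. By Leung's theorem [9], a tangent structure gives a strong monoidal functor $A\mapsto T^A$ from $\mathsf{Weil}_1$ to endofunctors of $\mathbb X$. It has $T^W=T$, and the structural transformations are induced by the evident substitutions.

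The symmetry $W^{\otimes n}\otimes W\cong W\otimes W^{\otimes n}$ therefore gives natural isomorphisms $\gamma_n:T(T^nN)\to T^n(TN)$ such that

$$
T^n(p_N)\,\gamma_n=p_{T^nN},\qquad \gamma_m\,T(\alpha_N)=\alpha_{TN}\,\gamma_n \tag{2.1}
$$

for every $\alpha:T^n\to T^m$ induced by a homomorphism in $\mathsf{Weil}_1$.

**Lemma 2.1.** *If $K$ satisfies* (K1)–(K3), *then*

$$qK=qp_E,\qquad K0_E=\zeta q,\qquad K\,T(\zeta)=\zeta p_M,$$

*and $K$ is additive for both $+$ and $\boxplus$.*

*Proof.* Composing (K2) and (K3) with $p_E$ gives

$$K\,0_E\,p_E=\zeta qK=K\,T(\zeta q).$$

Hence

$$
qK=qK\,T(\zeta q)=qK\,0_E\,p_E\,T(\zeta q)=qK\,0_E\,\zeta q\,p_E=qK\lambda\zeta q\,p_E=qp_E .
$$

Precomposing the first display with $0_E$ and with $T(\zeta)$ gives the other two formulas. So $K$ is a linear bundle morphism for both structures on $TE$, and linear bundle morphisms are additive [4, Prop. 2.16]. ∎

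For $w\in E$ and $u\in TM$ over the same $x$, define $\iota(w,u)=\lambda w+T(\zeta)u\in TE$. By Lemma 2.1,

$$
p_E\,\iota(w,u)=\zeta x,\qquad T(q)\,\iota(w,u)=u,\qquad K\iota(w,u)=w. \tag{2.2}
$$

Both components in the definition of $\theta_N$ are sent by $T^2(p_N)$ to $0_{TN}0_Np_N$. So $\theta_N$ is well defined. Since $\rho_N=p_NT(p_N)$, it also follows that

$$
T(\rho_N)\,\theta_N=0_Np_N=p_{TN}\,\ell_N. \tag{2.3}
$$

**Lemma 2.2.** *If $N$ is fillable, then so are $TN$ and every retract of $N$.*

*Proof.* Let $\omega$ be a filler for $N$. By (2.1), $\gamma_4\,T(\omega)\,\gamma_1^{-1}$ is a filler for $TN$. If $s:N'\to N$ has a retraction $r$, then $T^4(r)\,\omega\,T(s)$ is a filler for $N'$ by naturality. ∎

Finally, say that $f:A\to B$ **has lifts** if, for all $a\in A$ and $u\in TB$ with $fa=p_Bu$, there is $\xi\in TA$ with $p_A\xi=a$ and $T(f)\xi=u$. This is the weak pullback condition used by MacAdam to define tangent submersions [11, §1.2]. Maps that have lifts are closed under composition.

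## 3. Proof of Theorem A(1)

In this section $K$ is a vertical connection on $\mathsf E$. The two lemmas do not use negatives. The first is the main step: applying $K$ twice to a filler produces a lift.

**Lemma 3.1.** *If $E$ is fillable, then $q$ has lifts.*

*Proof.* Put $L=K\,T(K):T^2E\to E$. By Lemma 2.1,

$$
qL=qp_E\,T(K)=qK\,p_{TE}=q\rho_E. \tag{3.1}
$$

We claim that also

$$
T(L)\,\theta_E=0_EK. \tag{3.2}
$$

Since $K$ is additive for $+$, naturality of $0$ and (K2) give

$$
\begin{aligned}
T^2(K)\,\theta_E
&=T^2(\sigma)\,\big\langle 0_{TE}\,T(K)\,\ell_E,\ T(0_E)\,T(K)\,\ell_E\big\rangle\\
&=T^2(\sigma)\,\big\langle 0_{TE}\,\lambda K,\ T(0_E)\,\lambda K\big\rangle .
\end{aligned}
$$

Now apply $T(K)$. Since $K$ is additive for $\boxplus=T(\sigma)$, we get

$$
\begin{aligned}
T(L)\,\theta_E
&=T(K)\,0_{TE}\,\lambda K\ \boxplus\ T(K0_E)\,\lambda K\\
&=0_EK\lambda K\ \boxplus\ T(\zeta)\,T(q)\,\lambda K\\
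&=0_EK .
\end{aligned}
$$

The last step uses (K1) and the fact that $T(\zeta)$ is the zero for $\boxplus$. This proves (3.2).

Let $e\in E$ and $u\in TM$ lie over $x$, and let $\omega$ be a filler for $E$. Put $v=\iota(e,u)$, so that $Kv=e$ and $T(q)v=u$. Define

$$
\Xi=c_E\,T^2(L)\,\omega\,v\ \in\ T^2E .
$$

By (F1) and (3.2),

$$
T(p_E)\,\Xi=p_{TE}\,T^2(L)\,\omega v=T(L)\,\theta_Ev=0_Ee .
$$

By (3.1) and (F2),

$$
T^2(q)\,\Xi=c_M\,T^2(q)\,T^2(\rho_E)\,\omega v=c_M\,T^2(q)\,\ell_Ev=\ell_Mu .
$$

By the first of these equations and universality, $\Xi=\nu_E(\xi,\eta)$ for some $\xi,\eta\in TE$ with $p_E\xi=p_E\eta=e$. The second equation then reads

$$\nu_M\big(T(q)\xi,\,T(q)\eta\big)=\ell_Mu=\nu_M(u,0_Mx).$$

Since $\nu_M$ is monic, $T(q)\xi=u$. ∎

**Lemma 3.2.** *Let $\xi\in TE$ satisfy $p_E\xi=K\xi=\zeta x$, and put $u=T(q)\xi$. Then $\xi=T(\zeta)u$.*

*Proof.* Put $Z=c_E\,T(\lambda)\,\xi$. Then $T(p_E)Z=\lambda p_E\xi=0_E\zeta x$. So $Z=\nu_E(\alpha,\beta)$ for some $\alpha,\beta\in TE$ over $\zeta x$, and

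$$
\beta=p_{TE}Z=T(p_E\lambda)\,\xi=T(\zeta)u .
$$

Moreover,

$$T^2(q)Z=c_M\,T(0_M)\,u=0_{TM}u=\nu_M(0_Mx,u),$$

so $T(q)\alpha=0_Mx$. Since $p_E\alpha=\zeta x$, universality gives $\alpha=\mu(w,\zeta x)=\lambda w$ for some $w$.

Using (K3), additivity of $K$ for $+$, and (K2), we obtain

$$
\lambda K\xi=T(K)Z=T(K)\,\ell_E\alpha\ \boxplus\ T(K)\,0_{TE}\beta=\mu(K\alpha,K\beta)=\mu(w,\zeta x)=\lambda w .
$$

Thus $w=K\xi=\zeta x$. Hence $\alpha=0_E\zeta x$ and $Z=0_{TE}\beta$. Applying $c_E$ gives

$$
T(\lambda)\,\xi=T(0_E\zeta)\,u=T(\lambda)\,T(\zeta)\,u .
$$

Applying $T(K)$ gives $\xi=T(\zeta)u$. ∎

**Proof of Theorem A(1).** Fix $u\in TM$ and put $x=p_Mu$. Let

$$
E_x=\{e\in E: qe=x\},\qquad G_u=\{\xi\in TE: T(q)\xi=u\}.
$$

Since $\mathsf E$ has negatives, $E_x$ is an abelian group. So is $G_u$ under $\boxplus$: its zero is $T(\zeta)u$, and its negation is $T$ of the negation of $\mathsf E$. The map

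$$
(p_E,K):G_u\to E_x\times E_x
$$

is a homomorphism. It is injective by Lemma 3.2. Its image contains $0\times E_x$ by (2.2), and the image surjects onto the first factor by Lemma 3.1. So the map is bijective.

This holds for every generalized element $u$, which is exactly the universal property of $E\times_MTM\times_ME$. ∎

The proof gives a formula for the horizontal connection. With $\xi$ as constructed in Lemma 3.1,

$$H(e,u)=\xi\boxplus\iota(-K\xi,u).$$

## 4. Proof of Theorem B

In the ring $\mathbb Z[\epsilon_1,\dots,\epsilon_4]/(\epsilon_1^2,\dots,\epsilon_4^2)$, let

$$
\delta=\epsilon_1\epsilon_2+\epsilon_1\epsilon_3+\epsilon_3\epsilon_4-\epsilon_2\epsilon_4 .
$$

Then

$$\delta^2=2(\epsilon_1\epsilon_2)(\epsilon_3\epsilon_4)-2(\epsilon_1\epsilon_3)(\epsilon_2\epsilon_4)=0,$$

so $\epsilon\mapsto\delta$ defines a ring homomorphism on $\mathbb Z[\epsilon]/(\epsilon^2)$. Also

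$$
\delta|_{\epsilon_4=0}=\epsilon_1\epsilon_2+\epsilon_1\epsilon_3,\qquad \delta|_{\epsilon_1=\epsilon_2=0}=\epsilon_3\epsilon_4. \tag{4.1}
$$

**Cases (1)–(4).** Let $A$ range over the rings obtained from objects of $\mathsf{Weil}_1$ by extending scalars to $\mathbb Z$. In each case the tangent structure comes from a construction $A\mapsto T^A$ that is functorial for *all* ring homomorphisms between such rings:

* for manifolds, $T^A$ is the Weil functor of $A\otimes\mathbb R$ [8, §35];
* for schemes, $T^AN$ represents $R\mapsto N(R\otimes A)$, for $R$ over the base;
* for algebras over an operad, $T^AN=N\otimes A$;
* in the opposite category, $T^A$ is given by the left adjoint of $-\otimes A$, and homomorphisms act by mates;
* in synthetic differential geometry, $T^AN=N^{\operatorname{Spec}A}$.

Hence $\epsilon\mapsto\delta$ induces a natural transformation $\omega:T\to T^4$. In the synthetic case it is simply precomposition with $\delta:D^4\to D$. The two equations (4.1) give (F1) and (F2).

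**Case (5).** The tangent functor on elastic spaces is a left Kan extension: $TN=\operatorname{colim}TU$, taken over all plots $f:U\to N$. The tangent structure restricts to the usual one on open subsets $U$ of Euclidean spaces [1].

The fillers $\omega_U$ from case (1) are natural. So the maps $T^4(f)\,\omega_U:TU\to T^4N$ form a cocone, which induces $\omega_N:TN\to T^4N$. By naturality, (F1) and (F2) hold after precomposition with each colimit injection $T(f)$. Hence they hold.

**Case (6).** Here $T^nN=N^{2^n}$, and the structural transformations act on coordinates. Define $\omega$ in coordinates by

$$
\omega(x+v\epsilon)=x+v\,\epsilon_1\epsilon_2+v\,\epsilon_1\epsilon_3+v\,\epsilon_3\epsilon_4. \tag{4.2}
$$

This satisfies (F1) and (F2), with or without negatives.

All six kinds of category have negatives, so Theorem A(1) completes the proof. ∎

**Illustration.** For a smooth vector bundle, write locally $K(x+\epsilon u,\ a+\epsilon w)=(x,\ w+\Gamma_x(u,a))$. In Lemma 3.1 we then have $\omega v=(x+\delta u,\ \delta e)$. Applying $K$ in the variable $\epsilon_1$ gives

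$$\big(x+\epsilon_4(\epsilon_3-\epsilon_2)u,\ (\epsilon_2+\epsilon_3)e\big).$$

Applying it again in $\epsilon_2$ gives

$$\big(x+\epsilon_3\epsilon_4u,\ e-\epsilon_3\epsilon_4\,\Gamma_x(u,e)\big).$$

This is the horizontal lift of $u$ at $e$, evaluated at $\epsilon_3\epsilon_4$.

## 5. Proof of Theorem C

**Part (1).** Let $\mathcal D$ be the diagram consisting of $m$ copies of $q$ and $n$ copies of $p_M$, with common codomain $M$. The case $m+n=0$ is trivial. Let $\mathcal D'$ consist of $m+n$ copies of $p_E$, with common codomain $E$. The limit $P$ of $\mathcal D'$ exists and is tangential, by the axioms of a tangent category.

The diagram $\mathcal D$ is a retract of $\mathcal D'$. On the objects $M$, $E$, $TM$, the section has components $\zeta$, $\lambda$, $T(\zeta)$, and the retraction has components $q$, $R$, $T(q)$. Let $\pi:P\to P$ be the induced idempotent.

For each $k$, cones from $S$ to $T^k\mathcal D$ correspond naturally to maps $f:S\to T^kP$ with $T^k(\pi)f=f$. So a limit of $T^k\mathcal D$ is the same thing as a splitting of $T^k(\pi)$. Every functor preserves splittings of idempotents, and both assertions follow.

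**Part (2).** We linearize $R$ with respect to each bundle structure on $TE$ in turn, using the bracketing operation of Cockett and Cruttwell. If $f:F\to TE$ factors as $f=\mu g$, let $\{f\}:F\to E$ be the first component of $g$.

The following fact is essentially in [3, §2.4]. We include a proof because that paper assumes the Basic Condition throughout.

> $(\ast)$ Suppose $f=\mu g$, and $\Lambda:F\to TF$ satisfies $T(f)\Lambda=\Lambda_if$ for $i=1$ or $i=2$. Then $T(\{f\})\Lambda=\lambda\{f\}$.

Consider the maps $\lambda_1=\lambda\times0_E$ and $\lambda_2=\lambda\times\lambda$ from $E\times_ME$ to $T(E\times_ME)$. We have $\mu=T(\sigma)\lambda_1$ and $\lambda\sigma=T(\sigma)\lambda_2$. Hence

$$
\begin{aligned}
\Lambda_1\mu&=T^2(\sigma)\big(\ell_E\lambda\times\ell_E0_E\big)=T^2(\sigma)\big(T(\lambda)\lambda\times T(0_E)0_E\big)=T(\mu)\lambda_1,\\
\Lambda_2\mu&=T^2(\sigma)\big(c_ET(\lambda)\lambda\times c_ET(\lambda)0_E\big)=T^2(\sigma)\big(T(\lambda)\lambda\times T(0_E)\lambda\big)=T(\mu)\lambda_2 .
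\end{aligned}
$$

The hypothesis of $(\ast)$ thus gives $T(\mu)T(g)\Lambda=T(\mu)\lambda_ig$. Cancelling $T(\mu)$ and taking first components proves $(\ast)$.

Let $\mathcal R$ be the set of morphisms $R:TE\to E$ with $R\lambda=1$ and $qR=qp_E$. For $R\in\mathcal R$ and $i=1,2$,

$$T(q)\,T(R)\,\Lambda_i=T(q)\,T(p_E)\,\Lambda_i=0_M\,q\,p_E.$$

So $D_iR=\{T(R)\Lambda_i\}$ is defined, and $q\,D_iR=qp_E$. The operators $D_i$ have four properties.

(a) *$D_iR\in\mathcal R$.* Since $\Lambda_i\lambda=T(\lambda)\lambda$, we have $(D_iR)\lambda=\{T(R\lambda)\lambda\}=\{\lambda\}=1$.

(b) *$D_1R$ satisfies* (K2), *and $D_2R$ satisfies* (K3). Since $\Lambda_i$ is the lift of a differential bundle, $T(\Lambda_i)\Lambda_i=\ell_{TE}\Lambda_i$. So $f=T(R)\Lambda_i$ satisfies $T(f)\Lambda_i=\ell_Ef=\Lambda_1 f$, and $(\ast)$ applies.

(c) *If $R$ satisfies* (K2), *so does $D_2R$.* Put $f=T(R)\Lambda_2$. The tangent category axiom $T(c_E)\,\ell_{TE}=c_{TE}\,T(\ell_E)\,c_E$ gives

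$$
T(f)\,\ell_E=T^2(R)\,T(c_E)\,\ell_{TE}\,T(\lambda)=c_E\,T\big(T(R)\ell_E\big)\,\Lambda_2=c_E\,T(\lambda R)\,\Lambda_2=\Lambda_2f .
$$

So $(\ast)$ applies with $\Lambda=\ell_E$.

(d) *If $R$ is a vertical connection, then $D_iR=\{\lambda R\}=R$.*

Therefore $D_2D_1R$ is the required vertical connection. ∎

## 6. Proof of Theorem A(2) and A(3)

If $E$ is fillable, then its retract $M$ is fillable by Lemma 2.2, and $K$ is effective by A(1). If $\mathsf E$ is the tangent bundle of a fillable object $M$, then $E=TM$ is fillable by Lemma 2.2, so again $K$ is effective.

It remains to prove the two converses. These do not use negatives. Assume that $K$ is effective. By Theorem C(1), the fibre product $TE=E\times_MTM\times_ME$ is tangential.

**Every $T^k(q)$ has lifts.** Let $a\in T^kE$ and $u\in T(T^kM)$ satisfy $T^k(q)a=p_{T^kM}u$. By (2.1) and tangentiality, the triple $(a,\gamma_ku,a)$ determines an element $\xi'\in T^k(TE)$. Then $\gamma_k^{-1}\xi'$ is a lift of $u$ at $a$.

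**The converse in (3).** Here $q=p_M$, so $T(\rho_M)=T(q)\,T^2(q)$ has lifts. By (2.3), we may lift the element $\ell_M\in T(TM)$ at the element $\theta_M\in T^3M$. Such a lift is precisely a filler for $M$.

**The converse in (2).** Let $\omega_M$ be a filler for $M$. Consider the four maps $T^2E\to E$ given by

$$
f_1=p_E\,T(p_E)=\rho_E,\qquad f_2=K\,T(p_E),\qquad f_3=p_E\,T(K),\qquad f_4=K\,T(K).
$$

They satisfy $qf_i=q\rho_E$. We claim that $(T^2(q),f_1,\dots,f_4)$ presents $T^2E$ as a tangential fibre product of $\rho_M:T^2M\to M$ and four copies of $q$.

Apply $T$ to the fibre product defining effectivity. An element $z\in T^2E$ then amounts to an element $y=T^2(q)z$ together with two elements $T(p_E)z$ and $T(K)z$ of $TE$ lying over $T(p_M)y$. By effectivity, each of these two amounts to a pair of elements of $E$ over $\rho_My$. The same argument works after applying any $T^k$. This proves the claim.

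Next we choose maps $z_i:TE\to T^2E$, for $i=1,\dots,4$, such that

$$
p_{TE}\,z_i=T(f_i)\,\theta_E,\qquad T^2(q)\,z_i=\ell_M\,T(q).
$$

For $i=1$ we take $z_1=\ell_E$, which works by (2.3). For $i=2,3,4$ we use that $T(q)$ has lifts. The required compatibility also follows from (2.3):

$$
T(q)\,T(f_i)\,\theta_E=T(q)\,T(\rho_E)\,\theta_E=0_M\,q\,p_E=p_{TM}\,\ell_M\,T(q).
$$

Since $T^2(\rho_M)\,\omega_M\,T(q)=\ell_M\,T(q)$, the claim gives a map $\omega:TE\to T^4E$ with

$$
T^4(q)\,\omega=\omega_M\,T(q),\qquad T^2(f_i)\,\omega=z_i .
$$

The equation for $i=1$ is (F2). For (F1), observe that

$$
T^3(q)\,p_{T^3E}\,\omega=\theta_M\,T(q)=T^3(q)\,\theta_E,\qquad T(f_i)\,p_{T^3E}\,\omega=p_{TE}\,z_i=T(f_i)\,\theta_E .
$$

By the claim, $T^3(q)$ and the $T(f_i)$ are jointly monic. Hence $p_{T^3E}\,\omega=\theta_E$, and $E$ is fillable. ∎

## 7. Proof of Theorem D

### 7.1. A counterexample with negatives

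The identity $\delta^2=0$ depends on cancellation between two nonzero monomials. No such cancellation occurs over $\mathbb N$, a fact that also underlies Leung's graph-theoretic treatment of $\mathsf{Weil}_1$ [9]. We build a tangent category that detects the difference.

**The category.** Fix a field $k$. An object of $\mathcal B$ is a pair $(V,B)$, where $V$ is a finite-dimensional $k$-vector space and $B$ is a linear subspace of the space of bilinear forms on $V$. A morphism $f:(V,B)\to(V',B')$ is a linear map with $f^*B'\subseteq B$.

Finite limits exist in $\mathcal B$. One takes the limit of the vector spaces and equips it with $\sum_i\pi_i^*B_i$, where the $\pi_i$ are the projections.

**The functors.** Let $A\in\mathsf{Weil}_1$. Write elements of $V\otimes_{\mathbb N}A$ as $z=\sum_m z_m\,m$, where $m$ runs over the nonzero monomials of $A$. For $b\in B$, put $b_{m,n}(z,z')=b(z_m,z'_n)$. Define

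$$
T^A(V,B)=(V\otimes A,\ B_A),\qquad B_A=\operatorname{span}\{\,b_{m,n}: b\in B,\ mn\neq0\text{ in }A\,\},
$$

with $T^A(f)=f\otimes1$, and put $T=T^W$.

A product $(m\otimes m')(n\otimes n')$ is nonzero exactly when both $mn$ and $m'n'$ are nonzero. Hence $T^{A'}T^A=T^{A\otimes A'}$. The operation $B\mapsto B_A$ commutes with sums of subspaces and with pullback along linear maps. Hence $T$ preserves finite limits.

**The structural maps.** Let $\varphi:A\to A'$ be a homomorphism in $\mathsf{Weil}_1$. Write $\varphi(m)=\sum_{m'}\varphi_{m,m'}\,m'$ with $\varphi_{m,m'}\in\mathbb N$. Then

$$
(1\otimes\varphi)^*\,b_{m',n'}=\sum_{m,n}\varphi_{m,m'}\,\varphi_{n,n'}\;b_{m,n}.
$$

Suppose $m'n'\ne0$ and $\varphi_{m,m'}\varphi_{n,n'}\neq0$. There is no cancellation over $\mathbb N$, so $\varphi(mn)=\varphi(m)\varphi(n)\neq0$. Thus $mn\neq0$, and $1\otimes\varphi$ is a morphism of $\mathcal B$.

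This gives natural morphisms $p,0,+,\ell,c$. The negation $x+v\epsilon\mapsto x-v\epsilon$ only changes the signs of spanning forms, so it is a morphism too.

**The axioms.** In $W_n$, the pairs of monomials with nonzero product are $(1,1)$, $(1,\epsilon_i)$ and $(\epsilon_i,1)$. Each involves at most one variable. So $T^{W_n}N$ is the $n$-th fibre power of $p_N$.

The pullback of $T(p_N)$ along $0_N$ is the subspace $z_{\epsilon_2}=0$ of $T^2N$, with the restricted forms. The remaining monomials are $1$, $\epsilon_1$ and $\epsilon_1\epsilon_2$. Two of these have nonzero product exactly when one of them is $1$. Therefore

$$
\nu_N:\ x+\alpha\epsilon_1+\beta\epsilon_2\ \longmapsto\ x+\beta\epsilon_1+\alpha\epsilon_1\epsilon_2
$$

is an isomorphism from $T^{W_2}N$ onto this pullback. This is universality of the lift.

The equational axioms, including the one for negatives, can be checked on underlying vector spaces. There they are the usual identities for dual numbers. So $\mathcal B$ is a tangent category with negatives.

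**The vertical connection.** For $N=(V,B)$, define $K:T^2N\to TN$ by

$$
z=x+t\epsilon_1+u\epsilon_2+w\epsilon_1\epsilon_2\ \longmapsto\ x+w\epsilon .
$$

It pulls back $b_{1,1}$, $b_{1,\epsilon}$, $b_{\epsilon,1}$ to $b_{1,1}$, $b_{1,\epsilon_1\epsilon_2}$, $b_{\epsilon_1\epsilon_2,1}$, so it is a morphism. Equation (K1) is clear. We have

$$
\begin{aligned}
\ell_{TN}\,z&=x+t\epsilon_1+u\epsilon_2\epsilon_3+w\epsilon_1\epsilon_2\epsilon_3,\\
c_{TN}\,T(\ell_N)\,z&=x+t\epsilon_1\epsilon_3+u\epsilon_2+w\epsilon_1\epsilon_2\epsilon_3 .
\end{aligned}
$$

The map $T(K)$ discards the monomials containing exactly one of $\epsilon_1,\epsilon_2$. So it sends both expressions to $\ell_NKz$, which proves (K2) and (K3).

Both $K$ and $K\,T(K)$ retain only the constant and top coefficients. Hence $Kc_N=K$ and $K\,T(K)\,c_{TN}=K\,T(K)$. That is, $K$ is torsion-free and flat.

**Failure of effectivity.** Suppose $B$ contains a form $b\neq0$. For example, take $V=k$ with $B$ spanned by multiplication. A horizontal connection, or an effective vertical connection, on the tangent bundle of $N$ would give a section $H$ of

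$$\langle p_{TN},T(p_N)\rangle:T^2N\to T^{W_2}N.$$

The form $b_{\epsilon_1,\epsilon_2}$ lies in $B_{W\otimes W}$. Because $H$ is a section, its pullback along $H$ is $(z,z')\mapsto b(z_{\epsilon_1},z'_{\epsilon_2})$. Every form in $B_{W_2}$ vanishes when both arguments have zero constant term, and this form does not. So $H$ is not a morphism of $\mathcal B$, a contradiction. This proves D(1).

By Theorem A(3), such an object is not fillable. In particular, a tangent category with negatives need not admit any transformation $T\to T^4$ realizing the ring homomorphism $\epsilon\mapsto\delta$.

### 7.2. A counterexample with fillers

Take the Cartesian differential category of polynomial maps $\mathbb N^m\to\mathbb N^n$ with coefficients in $\mathbb N$. Every object is fillable by (4.2). On the tangent bundle of $\mathbb N$, define

$$
K(x+t\epsilon_1+u\epsilon_2+w\epsilon_1\epsilon_2)=x+(w+tu)\,\epsilon .
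$$

Equation (K1) is clear. Equations (K2) and (K3) hold because $w+tu$ is linear in $(u,w)$ and linear in $(t,w)$. Effectivity would give a point with $t=u=1$ and $w+tu=0$, which is impossible in $\mathbb N$. This proves D(2). ∎

**Remark.** None of the three equations in the Corollary can be dropped. On the tangent bundle of the manifold $\mathbb R$, consider the maps sending $(x,t,u,w)$ to $(x,0)$, to $(x,w+t)$ and to $(x,w+u)$. They violate only (K1), only (K2) and only (K3), respectively.
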